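# Fundamental Limits of Privacy in Exact Distributed Nash Equilibrium Seeking

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks what players must disclose in order to compute a Nash equilibrium (NE) exactly. We allow nonlinear, randomized, and time-varying algorithms with infinitely many real-valued messages. The private costs are independent, and their linear terms have densities. We prove that the Jacobian determinant of the game at the NE must factor over the players on the support of an eavesdropper's posterior. With scalar actions, it follows that every exact algorithm discloses everything that Gaussian elimination would disclose on the linearized game, for some ordering of the players. With vector actions, at most half of the dimensions of the best-response Jacobian stay hidden, and this bound is attained. In quadratic aggregative games with a scalar aggregate, the eavesdropper reconstructs the entire response of every player but one. When links are secure, everything except the aggregate can be hidden from coalitions of $t$ players if and only if the graph is $(t+1)$-connected and these coalitions are minorities. We apply the results to an energy consumption game and to distributed regression.

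## I. Introduction

Distributed algorithms allow the players of a game to reach a Nash equilibrium (NE) by exchanging messages over a network [1], [2]. The players are often competitors, and their costs are sensitive. One would therefore like an algorithm that converges to the exact NE and protects the costs, even from an adversary who reads every message.

Shakarami, De Persis, and Monshizadeh [3] studied this problem for aggregative games. For quadratic costs, they showed that rescaled replicas of the players generate the same signals in their dynamics. As observed in [4], such a rescaling leaves relations among the private parameters exposed. Many later designs inject noise. Some give up exact convergence in return for differential privacy [5], and others retain it [4], [6]. In the formulation of [6], privacy is then required only between costs whose gradients agree near the NE. The scheme in [7] is exact and hides which player holds which cost, provided that enough links escape observation. These guarantees concern particular algorithms, and they leave open how much a better algorithm could hide.

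The known negative results do not settle this question. The attack in [7] targets one algorithm, and the impossibility theorem in [8] concerns stable optimization dynamics with perturbed messages. The leakage bounds in [9] address order-based and robust statistics. Privately computable functions have been characterized in finite models [10], [11], [12], whereas an NE is a real vector that may be reached only in the limit. Saari and Simon [13] showed that universally convergent price dynamics need derivative information, and Abelson [14] bounded the number of messages in smooth distributed computations. Neither result describes what an observer learns from an infinite randomized exchange.

Our approach rests on the following observation. Independent private data remain independent given any public transcript, and an exact algorithm makes the NE public. Conditioning on the NE, however, couples the players through the Jacobian determinant of the game. Each message reweights the posterior by a factor that involves only one player, so it cannot cancel this coupling. The players must therefore keep disclosing information until the determinant itself factors.

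This leads to three contributions. First, for general smooth games, we prove the factorization and derive sharp limits on privacy. For quadratic games with scalar actions, the transcript of any exact algorithm determines that of Gaussian elimination in some order. Second, for aggregative games, we prove reconstruction theorems. In the scalar quadratic case, they show that the players cannot hide more of their responses than in [3], apart from a single player. Third, we characterize the networks and coalition sizes for which secure links restore privacy. To our knowledge, these are the first sharp disclosure bounds for exact NE seeking that do not restrict the update rule.

Several tools are borrowed. Preservation of independence under public discussion is standard in secret key agreement [15], [16]. Our dimension counts use a trace form, as in the study of nilpotent matrix spaces [17]. The reduction of coalitions to two parties follows [11], and the positive half of the network theorem applies [18], [19].

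Section II describes the model. General games are treated in Section III and aggregative games in Section IV. Section V contains two case studies, and Section VI concludes the paper.

## II. Notations, Preliminaries, and Problem Statement

### A. Notations

We write $\|\cdot\|$ for the Euclidean and spectral norms, $DF$ for the Jacobian of $F$, and $\partial_jF$ for its partial Jacobian in $x_j$. Random variables take values in standard Borel spaces, and all maps are jointly measurable. We say that $Y$ *determines* $X$ if $X$ is almost surely (a.s.) a measurable function of $Y$.

For a set $S$ of matrices, $\dim S$ is the dimension of the smallest real algebraic set containing $S$. It is an upper bound on the Hausdorff dimension of $S$.

### B. Games with Private Costs

There are $N\ge2$ players with actions $x_i\in\mathbb R^{n_i}$, and $\bar n:=\sum_i n_i$. Player $i$ has a private *type* $\theta_i=(d_i,g_i)$ and minimizes
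$$J_i(x)=J_i^0(x;g_i)+d_i^\top x_i. \tag{1}$$
The variable $g_i$ collects all its other private data, including gains, initial states, and every random number it will use. The pseudo-gradient $F=\operatorname{col}(F_i)$ has components
$$F_i(x):=\nabla_{x_i}J_i(x)=F_i^0(x;g_i)+d_i .$$

**Assumption 1.** For every $g$, the costs are $\mathcal C^2$, the matrices $\partial_iF_i$ are positive definite, and $F^0(\cdot\,;g)$ is a bijection of $\mathbb R^{\bar n}$ with $\det DF>0$ everywhere.

Every strongly monotone game with $\mathcal C^2$ costs satisfies this assumption. The NE $x^*$ is the unique zero of $F$.

**Assumption 2.** The types are independent. Given $g_i$, the vector $d_i$ has a Lebesgue density $p_i(\cdot\mid g_i)$.

The law of $g_i$ is arbitrary, and the density of $d_i$ may be supported in an arbitrarily small ball.

Let $K$ be the Jacobian of the best-response map at $x^*$. Its blocks are
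$$K_{ii}=0,\qquad K_{ij}=-\big(\partial_iF_i(x^*)\big)^{-1}\partial_jF_i(x^*)\quad (j\neq i).$$
We write $K=\sum_iK_i$, where $K_i$ retains block row $i$ and is zero elsewhere. Thus $K_i$ describes how player $i$ reacts to the others, and it is a function of $(\theta_i,x^*)$. Moreover,
$$\det DF(x^*)=\det(I-K)\prod_i\det\partial_iF_i(x^*). \tag{2}$$

### C. Algorithms and Transcripts

An *algorithm* consists of a sequence of senders $i_1,i_2,\dots$ and measurable rules
$$M_k=m_k(\theta_{i_k},M_1,\dots,M_{k-1}). \tag{3}$$
Empty messages are allowed. The model includes arbitrary communication graphs, internal states, noise, quantization, and event triggering in discrete time.

The eavesdropper knows the algorithm and the prior $P$, has unlimited computing power, and observes the *transcript* $T=(M_k)_{k\ge1}$. Its posterior on the types given $T=\tau$ is denoted by $P_\tau$.

**Definition 1.** The algorithm is *exact* if $(\theta_i,T)$ determines $x^*$ for every $i$.

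This holds whenever each player's estimate of $x^*$ converges in probability. Lemma 4 below shows that convergence of the players' own actions is often sufficient.

**Remark 2.** Continuous-time schemes with a positive communication delay fit (3), with a segment of a signal as one message. So do delay-free real-analytic dynamics that communicate state components, including the linear dynamics in [3, Sec. III-A]. Indeed, their signals are determined by the derivatives at time zero, and each player can compute the $k$th derivative of its signal from its type and the lower derivatives of all signals. We do not treat delay-free dynamics that are not analytic.

## III. Privacy Limits in General Games

We begin with two auxiliary results.

**Lemma 3.** *Suppose that, under some probability measure, the types are conditionally independent given a random variable $Z$. Then they are conditionally independent given $(Z,T)$.*

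*Proof.* See Appendix A. $\square$

**Lemma 4.** *Let Assumptions 1 and 2 hold. Then $T$ determines $x^*$ in each of the following cases.*

1. *The algorithm is exact.*
2. *Each $x_i^*$ is determined by $(\theta_i,T)$, and for every $j$ there is $i\ne j$ such that $x_j\mapsto F_i(x)$ is injective for all $x_{-j}$ and $\theta_i$.*

*Proof.* See Appendix A. $\square$

For a tuple $X=(X_1,\dots,X_m)$ of square matrices, let
$$\Delta(X):=\det\Big(I-\sum_aX_a\Big).$$
We call a product set $S=S_1\times\dots\times S_m$ *separable* if
$$\Delta(X)\,\Delta(X^0)^{m-1}=\prod_{a=1}^m\Delta(X_a,X^0_{-a})\qquad\forall X,X^0\in S. \tag{4}$$
When $\Delta>0$ on $S$, this says that $\Delta$ is a product of functions of the individual $X_a$.

**Theorem 5.** *Let Assumptions 1 and 2 hold, and let the algorithm be exact. For almost every $\tau$, the matrices $K_i$ are independent under $P_\tau$, and the product of their supports $S_i$ is separable.*

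*Proof.* By Lemma 3 with constant $Z$, the posterior $P_\tau$ is a product measure. By Lemma 4, $x^*$ is constant under $P_\tau$. Hence $K_i$ is a function of $\theta_i$ under $P_\tau$, which gives independence.

We now construct a second prior, under which the types are independent given $x^*$. Let $\gamma_i$ be the standard Gaussian density on $\mathbb R^{n_i}$, and define
$$\Lambda:=\frac1{\det DF(x^*)}\prod_i\frac{\gamma_i(x_i^*)}{p_i(d_i\mid g_i)}. \tag{5}$$
This variable is a.s. positive and finite. For fixed $g$, the relation $d=-F^0(x^*;g)$ is a $\mathcal C^1$ change of variables whose Jacobian has absolute determinant $\det DF(x^*)$. Therefore, for every measurable $\Psi\ge0$,
$$\mathbb E[\Lambda\Psi(x^*,g)]=\iint\Psi(x,g)\prod_i\gamma_i(x_i)\chi_i(x,g_i)\;dx\,\prod_i\lambda_i(dg_i). \tag{6}$$
Here $\lambda_i$ is the law of $g_i$, and $\chi_i(x,g_i)$ is the indicator of the condition $p_i(-F_i^0(x;g_i)\mid g_i)>0$. In particular, $0<\mathbb E\Lambda\le1$, so $dQ:=\Lambda\,dP/\mathbb E\Lambda$ defines a probability measure equivalent to $P$.

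For fixed $x$, the density in (6) is a product over the $g_i$. Since $d_i=-F_i^0(x^*;g_i)$, the types are conditionally independent given $x^*$ under $Q$. By Lemma 3, they are conditionally independent given $(x^*,T)$. The transcript determines $x^*$ under $Q$ as well, because $Q$ and $P$ are equivalent. Thus the posterior $Q_\tau$ is also a product measure.

By Bayes' rule, $dQ_\tau/dP_\tau$ is a constant multiple of $\Lambda$. The density of one product measure with respect to another is the product of the marginal densities. Hence $\Lambda$ is $P_\tau$-a.s. a product of functions of the individual types. Since $x^*$ is constant, (2) and (5) give functions $u_i$ such that
$$\det(I-K)=\prod_iu_i(\theta_i)\qquad P_\tau\text{-a.s.} \tag{7}$$

Draw $\theta$ and $\theta^0$ independently from $P_\tau$. Each profile $(\theta_i,\theta^0_{-i})$ also has law $P_\tau$, so (7) yields (4) almost surely. Both sides of (4) are continuous, and the identity extends to the supports. $\square$

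**Remark 6.** For two players with scalar actions, $\det(I-K)=1-K_{12}K_{21}$, and (4) reduces to
$$(K_{12}-K_{12}^0)(K_{21}-K_{21}^0)=0.$$
One of the two slopes is therefore disclosed exactly. Both parts of Assumption 2 are needed. Correlated types may contain a shared secret key. If the $d_i$ are known to vanish and $F^0$ is linear, then $x^*=0$ can be found without communication.

### A. Optimality of Gaussian Elimination

Fix an ordering $\pi$ of the players. Set $E^\pi_0:=\mathbb R^{\bar n}$ and
$$E^\pi_k:=\{x\in E^\pi_{k-1}\mid DF_{\pi(k)}(x^*)(x-x^*)=0\}.$$
For quadratic costs, the condition in braces is simply $F_{\pi(k)}(x)=0$. Player $\pi(k)$ can then compute $E_k^\pi$ from $E_{k-1}^\pi$ and its own cost. Announcing these affine subspaces in turn is an exact algorithm, since $E_N^\pi=\{x^*\}$. This algorithm is *Gaussian elimination*: each player publishes its equation modulo those already published.

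**Theorem 7.** *Let Assumptions 1 and 2 hold with $n_i=1$ for all $i$. For every exact algorithm there is an ordering $\pi$, depending on $T$, such that $T$ determines $E^\pi_1,\dots,E^\pi_N$.*

*Proof.* Fix $\tau$ as in Theorem 5. Since $\Delta>0$ holds $P_\tau$-a.s., we can choose $K^0$ in the support with $\Delta(K^0)>0$. For $K$ in the support, define
$$W:=(I-K)(I-K^0)^{-1}.$$
Row $i$ of $W$ depends only on $K_i$, and it is the $i$th unit row when $K_i=K_i^0$. Dividing (4) by $\Delta(K^0)^N$ therefore gives $\det W=\prod_iW_{ii}$. The support is a product set, so any collection of rows of $K$ may be replaced by those of $K^0$. It follows that every principal minor satisfies
$$\det W_{CC}=\prod_{i\in C}W_{ii},\qquad C\subseteq\{1,\dots,N\}. \tag{8}$$

Form a directed graph with an edge $i\to j$, for $i\ne j$, whenever $W_{ij}\ne0$ for some $K_i\in S_i$. Suppose that it has a cycle, and let $C$ be the vertex set of a shortest one. There are no other edges within $C$, since such an edge would create a shorter cycle. The edges of the cycle belong to different rows, so we can choose $K$ that makes all of their entries nonzero. Then $\det W_{CC}-\prod_{i\in C}W_{ii}$ is, up to sign, the product of these entries. This contradicts (8).

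The graph is thus acyclic, and there is one ordering $\pi$ in which every $W$ is lower triangular. Since $I-K=W(I-K^0)$ and $W$ is a.s. invertible, the first $k$ rows of $I-K$ span the same space as those of $I-K^0$. Together with $x^*$, this space specifies $E_k^\pi$. Hence all $E_k^\pi$ are constant under $P_\tau$. Taking the first ordering with this property makes $\pi$ measurable in $\tau$. $\square$

For quadratic games, the eavesdropper can thus compute a complete transcript of Gaussian elimination from the transcript of any exact algorithm. Noise and nonlinear encodings can influence the ordering, but they cannot prevent this disclosure.

### B. Vector Actions

For vector actions, we measure the remaining uncertainty by its dimension. The next lemma is the infinitesimal form of (4).

**Lemma 8.** *Let $X_1,\dots,X_m$ be independent random matrices with supports $S_a$. Suppose that $\Delta(X)>0$ a.s. and that $S=\prod_aS_a$ is separable. Then there are $X^0\in S$ with $\Delta(X^0)>0$ and linear spaces $U_a\subseteq\operatorname{span}S_a$ with $\dim U_a=\dim S_a$ such that*
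$$\operatorname{tr}(HRH'R)=0\qquad\forall H\in U_a,\ H'\in U_b,\ a\ne b, \tag{9}$$
*where $R:=(I-\sum_aX_a^0)^{-1}$.*

*Proof.* See Appendix A. $\square$

The matrix $K$ has $2\sum_{i<j}n_in_j$ free entries. At most half of these dimensions can be hidden.

**Theorem 9.** *Under the hypotheses of Theorem 5, for almost every transcript,*
$$\sum_i\dim S_i\le\sum_{i<j}n_in_j. \tag{10}$$
*Gaussian elimination attains equality if the costs are quadratic and the coefficients of each affine best response have a joint density.*

*Proof.* Apply Lemma 8 to the $K_i$. Let $\mathcal O$ be the space of matrices with zero diagonal blocks. For $H\in U_i$, let $\Phi(H)\in\mathcal O$ be obtained from $HR$ by setting its diagonal blocks to zero. Both matrices are supported in block row $i$.

The map $\Phi$ is injective on $U_i$. Indeed, if $\Phi(H)=0$, then $HR$ is supported in block $(i,i)$. The $(i,i)$ block of $H=HR(I-K^0)$ then equals that of $HR$. Since $H\in\mathcal O$, we obtain $HR=0$ and $H=0$. Thus $U:=\bigoplus_i\Phi(U_i)$ has dimension $\sum_i\dim S_i$.

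Let $H\in U_i$ and $H'\in U_j$. If $i\neq j$, then $\operatorname{tr}(\Phi(H)\Phi(H'))=\operatorname{tr}(HRH'R)=0$. If $i=j$, the trace $\operatorname{tr}(\Phi(H)\Phi(H'))$ involves only the zero diagonal blocks. Hence the form $\operatorname{tr}(XY)$ vanishes on $U\times U$. It is nondegenerate on $\mathcal O$, because $\operatorname{tr}(XX^\top)>0$ for $X\ne0$. Therefore $\dim U\le\frac12\dim\mathcal O$, which is (10).

For Gaussian elimination, let $i=\pi(k)$ and $c=\sum_{j<k}n_{\pi(j)}$. Given $E^\pi_{k-1}$, the map from player $i$'s coefficients to $E^\pi_k$ is a submersion. Its fibers are obtained by adding combinations of the $c$ published equations to the player's $n_i$ equations and renormalizing the coefficient of $x_i$. They have dimension $n_ic$. The posterior has a density on the fiber, and $K_i$ fixes the intercept once $x^*$ is known. Thus $\dim S_i\ge n_ic$, and summing over $k$ gives equality in (10). $\square$

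## IV. Privacy Limits in Aggregative Games

We now consider the setting of [3], where the conclusions are stronger. The actions lie in $\mathbb R^n$, and the costs have the form $J_i(x_i,s(x))$ with
$$s(x)=\frac1N\sum_jh_jx_j .$$
The weight $h_i>0$ is part of $g_i$, and the cost contains the linear term $d_i^\top x_i$ as before. Define
$$f_i(x_i,\sigma):=\nabla_{x_i}J_i(x_i,\sigma)+\frac{h_i}N\nabla_\sigma J_i(x_i,\sigma).$$

**Assumption 3.** Each $f_i$ is $\mathcal C^1$, $\mu_i$-strongly monotone in $x_i$, and $\ell_i$-Lipschitz in $\sigma$, where $h_i\ell_i\le q\mu_i$ for a fixed $q\in(0,1)$.

This is [3, Asm. 2] with a uniform margin. The *response* of player $i$ is $r_i(\sigma):=h_ix_i$, where $x_i$ solves $f_i(x_i,\sigma)=0$. It is $\mathcal C^1$ and $q$-Lipschitz. The equilibrium aggregate $s^*$ is the unique fixed point of $\frac1N\sum_ir_i$, and $h_ix_i^*=r_i(s^*)$. Let $B_i:=Dr_i(s^*)$.

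### A. Reconstruction of the Responses

We also allow some links to be hidden. Partition the players into groups $G_1,\dots,G_m$ with $m\ge2$, and let $T$ contain only the messages between groups. These messages satisfy (3), with each group acting as one party of type $\theta_{G_a}$. Groups of size one correspond to full eavesdropping.

In this section, an algorithm is exact if $(\theta_{G_a},T)$ determines $s^*$ for every $a$. This holds when the local estimates of the aggregate converge, as they do in [3]. For injective responses, it follows from convergence of the actions alone. Define
$$Y_a:=\sum_{i\in G_a}r_i(s^*),\qquad C_a:=\frac1N\sum_{i\in G_a}B_i,$$
and let $S_a$ be the posterior support of $C_a$.

**Theorem 10.** *Let Assumptions 2 and 3 hold, and let the algorithm be exact. Then the following statements hold, the last two for almost every transcript.*

1. *The transcript determines $s^*$ and every $Y_a$.*
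2. *If all $B_i$ lie in a fixed linear space $\mathcal L$ of symmetric matrices, then $S_a$ is a single point for all but at most $\dim\mathcal L$ groups.*
3. *In general, $\dim S_a\le n(n-1)/2$ for all but at most $n^2$ groups.*

*Proof.* The group types are independent under $P_\tau$ by Lemma 3. Since $s^*$ is a function of each of them, it is independent of itself and hence constant. The $Y_a$ are then independent and have the constant sum $Ns^*$, so each is constant. This proves statement 1.

Next, we show that $\prod_aS_a$ is separable. Use the coordinates $y_i=h_ix_i$, and set $F_i(y):=f_i(y_i/h_i,s)$ with $s=\frac1N\sum_jy_j$. Write $A_i:=h_i^{-1}\partial_{x_i}f_i$. At the NE, we have $B_i=-A_i^{-1}\partial_\sigma f_i$, and Sylvester's determinant identity gives
$$\det DF=\det\Big(I-\sum_aC_a\Big)\prod_i\det A_i. \tag{11}$$
The same computation shows that $\det DF>0$ at every $y$, since $\det A_i>0$ and $\|A_i^{-1}\partial_\sigma f_i\|\le q$. Moreover, $F$ has exactly one zero for each $d$. We can therefore define $\Lambda$ and $Q$ as in (5) and (6).

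Now $\chi_i$ depends on $y$ only through $(y_i,s)$. Let $Z:=(Y_1,\dots,Y_m)$, and replace one coordinate $y_i$ in each group by the group sum. This change of variables is linear, and $s$ is a function of the group sums. For fixed $Z$, the density in (6) thus factors over the groups, so the group types are conditionally independent given $Z$ under $Q$. Since $T$ determines $Z$, Lemma 3 shows that $Q_\tau$ is a product over the groups. Hence $\Lambda$ factors over the groups under $P_\tau$.

Under $P_\tau$, both $y_i^*=r_i(s^*)$ and $A_i$ are functions of $\theta_i$. By (5) and (11), $\Delta(C)$ factors as well, and separability follows as in Theorem 5. Note that $\|\sum_aC_a\|\le q$ on the convex hull of $\prod_aS_a$.

For statement 2, suppose that groups $1,\dots,k$ each have two distinct support points $C_a^0$ and $C_a^0+H_a$. Choose arbitrary support points $C_a^0$ for the other groups. On $[0,1]^k$, define
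$$\varphi(z):=\log\det\Big(I-\sum_aC_a^0-\sum_{a\le k}z_aH_a\Big)-\log\Delta(C^0).$$
By separability, $\varphi$ agrees with a linear function $\alpha$ at the vertices of the cube.

If $z$ is not a vertex, take independent Bernoulli variables $\zeta_a$ with means $z_a$. The matrix $\sum_a\zeta_aH_a$ is not constant. Strict concavity of $\log\det$ on positive definite matrices gives
$$\varphi(z)>\mathbb E\varphi(\zeta)=\alpha(z). \tag{12}$$
Suppose that $\sum_ac_aH_a=0$ for some $c\ne0$. Changing the sign of $c$ if needed, assume $\alpha(c)\ge0$. Let $v$ be the vertex with $v_a=0$ if $c_a>0$ and $v_a=1$ otherwise. For small $\eta>0$, the point $z=v+\eta c$ lies in the cube and is not a vertex. Yet
$$\varphi(z)=\varphi(v)=\alpha(v)\le\alpha(z),$$
which contradicts (12). The matrices $H_a\in\mathcal L$ are therefore linearly independent, and $k\le\dim\mathcal L$.

For statement 3, apply Lemma 8. Call a group exceptional if $\operatorname{tr}((HR)^2)\ne0$ for some $H\in U_a$, and choose one such $H$ for each exceptional group. By (9), these matrices are linearly independent, so there are at most $n^2$ of them. For any other group, $U_aR$ contains no nonzero symmetric matrix. Its dimension is thus at most $n^2-n(n+1)/2=n(n-1)/2$. $\square$

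**Corollary 11.** *Let Assumptions 2 and 3 hold with $n=1$ and quadratic costs. An eavesdropper who observes all messages of an exact algorithm almost surely reconstructs the entire response $r_i$ of at least $N-1$ players.*

*Proof.* Apply Theorem 10 with $\mathcal L=\mathbb R$, and use $r_i(\sigma)=r_i(s^*)+B_i(\sigma-s^*)$. $\square$

**Remark 12.** Corollary 11 is consistent with [3, Thm. 8], because the replicas constructed there have the same responses as the original players. The count $N-1$ is sharp: all players but one can publish their responses, and the last one can announce $s^*$.

The dimension $n(n-1)/2$ is also sharp. For affine responses, start with the set $\mathbb R^n$ of candidate aggregates. At stage $k$, every player publishes the restriction of the $k$th component of its response to the current set. The $k$th fixed-point equation then lowers the dimension of that set by one. Each player discloses $n+(n-1)+\dots+1$ of its $n^2$ slope coordinates. When the coefficients have a density, the remaining $n(n-1)/2$ stay undetermined.

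### B. Secure Links and Coalitions

Suppose now that the players communicate over a connected undirected graph $G_c$ whose links cannot be tapped. The adversary is a coalition of players who follow the algorithm and pool their *views*, namely their types and the messages they receive. We consider all games that satisfy Assumption 3 and $\|r_i(0)\|\le1$. Exactness is required for each such game, with probabilities taken over the players' independent random numbers.

**Definition 13.** An algorithm is *$(t,\varepsilon)$-private* if the following holds for every coalition of at most $t$ players. Whenever two games have the same $s^*$ and the same data for the coalition, the laws of its view differ by at most $\varepsilon$ in total variation.

For private averaging, $(t+1)$-connectivity suffices regardless of the size of the coalition [20]. NE seeking requires an honest majority as well.

**Theorem 14.** *Let $1\le t\le N-2$. If $G_c$ is $(t+1)$-vertex-connected and $t<N/2$, then an exact $(t,\varepsilon)$-private algorithm exists for every $\varepsilon>0$. Otherwise, none exists for any $\varepsilon<1/2$.*

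*Proof.* For sufficiency, we use the following theorem of [18]. With pairwise private channels and $t<N/2$, every function of inputs from finite sets can be computed so that the law of the view of any $t$ curious players depends only on their inputs and the output. On a $(t+1)$-connected graph, private channels are obtained by sending additive shares along $t+1$ internally disjoint paths [19].

Every equilibrium aggregate lies in the ball of radius $1/(1-q)$. On that ball, the admissible responses have a finite $\eta_k$-net in the uniform norm, where
$$\eta_k:=\frac{(1-q)\varepsilon}{nk\,2^{k+1}}.$$
At stage $k\ge1$, each player rounds its response to an admissible member of this net. The aggregate $\hat s_k$ of the rounded game satisfies $\|\hat s_k-s^*\|\le\eta_k/(1-q)$. One player broadcasts a fresh uniform vector $\omega_k\in[0,1)^n$. The players then securely compute
$$o_k:=\lfloor k\hat s_k+\omega_k\rfloor,$$
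with the floor taken coordinatewise. Since $o_k/k\to s^*$, the algorithm is exact.

The probability that $o_k\ne\lfloor ks^*+\omega_k\rfloor$ is at most $nk\|\hat s_k-s^*\|\le\varepsilon2^{-k-1}$. For two games with the same $s^*$, run with the same vectors $\omega_k$, all outputs therefore agree with probability at least $1-\varepsilon$. Given these vectors and the outputs, the law of the coalition's view depends only on its own data. This proves privacy.

For necessity, take $h_i=1$ and
$$J_i=\tfrac12(1+b_i/N)\|x_i\|^2+(d_i-b_is)^\top x_i,$$
so that $r_i(\sigma)=b_i\sigma-d_i$. Let the $d_i$ be independent and uniform in the unit ball.

First, suppose that removing a set $\mathcal C$ of at most $t$ vertices disconnects $G_c$. Let $G_1$ be one remaining component, let $G_2$ be its complement, and set all $b_i=0$. The coalition $\mathcal C$ sees every message between the groups. By Theorem 10, it recovers $Y_1$ with probability one for almost every $d$. Choose $i\in G_1$ and $j\notin G_1\cup\mathcal C$. Adding a small nonzero vector to $d_i$ and subtracting it from $d_j$ changes $Y_1$, but preserves $s^*$ and the coalition's data. Some pair of games related in this way avoids the exceptional null set, and their views have total variation distance one.

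Second, suppose that $t\ge N/2$. Split the players into two groups of size at most $t$. Give one designated player in each group an independent slope, uniform in $\{0,q\}$, and set all other slopes to zero. Let $\mathcal E_a$ be the set of transcripts whose posterior assigns probability one to $C_a=0$. Apply Theorem 10 with $\mathcal L=\mathbb RI$. If both slopes vanish, then $T\in\mathcal E_1\cup\mathcal E_2$ a.s. If $C_a\neq0$, then $T\notin\mathcal E_a$ a.s.

For each choice of slopes, $d$ and $x^*$ are related by a linear bijection. The last two statements therefore hold for Lebesgue-almost every $x^*$ near the origin, simultaneously for the four choices. Fix such an $x^*$. In the game with zero slopes, some $\mathcal E_a$ has probability at least $1/2$. Change the designated slope in $G_a$ to $q$, and adjust that player's $d_i$ to preserve $x^*$. The probability of $\mathcal E_a$ becomes zero. The other group sees $T$ and has unchanged data, so $\varepsilon\ge1/2$. $\square$

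## V. Case Studies

The two examples below translate Theorem 10 into the parameters that an eavesdropper on all links recovers.

### A. Energy Consumption Game

Consider the heating and air conditioning model used in [3], with a private comfort coefficient $c_i$ and a private target consumption $\hat x_i$:
$$J_i=c_i(x_i-\hat x_i)^2+(aNs+b)x_i,\qquad h_i=1.$$
The price parameters $a$ and $b$ are public. Take $N=5$, $a=0.04$, and $c_i\in[1/2,2]$. Assume that the households are independent and that $\hat x_i$ has a density given $c_i$. Bounds on consumption may be included if they are a.s. inactive at the NE.

Here $B_i=-aN/(2c_i+a)$, so Assumption 3 holds with $q=0.2$. By Corollary 11, every exact algorithm lets the eavesdropper compute
$$c_i=-\frac12\Big(\frac{aN}{B_i}+a\Big),\qquad \hat x_i=\frac{(2c_i+a)x_i^*+aNs^*+b}{2c_i}$$
for at least four of the five households. Their complete cost functions are disclosed.

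### B. Distributed Regression

Suppose that the agents minimize $\sum_i\phi_i(s)$ over $s\in\mathbb R^n$, where
$$\phi_i(s)=\tfrac12\|X_is-z_i\|^2,\qquad \mu I\preceq X_i^\top X_i\preceq LI,$$
for constants $0<\mu<L$. Let the data sets be independent, and let $z_i$ have a density given $X_i$.

The proof of Theorem 10 uses only the equations $f_i=0$. It applies to $f_i(x_i,\sigma)=x_i-\sigma+\nabla\phi_i(\sigma)/L$, with $h_i=1$ and $q=1-\mu/L$. The aggregate $s^*$ is the minimizer, and $B_i=I-X_i^\top X_i/L$ is symmetric. Every exact algorithm therefore discloses both $X_i^\top X_i$ and $X_i^\top z_i$ for all but at most $n(n+1)/2$ agents, however large the network is.

## VI. Conclusions

We showed that exact NE seeking forces the Jacobian determinant of the game to factor under the eavesdropper's posterior. This identifies Gaussian elimination as the limit of privacy for quadratic games with scalar actions, and it gives sharp dimension bounds for vector actions. In scalar quadratic aggregative games, at most one player can protect its response. Secure links remove the obstruction precisely when the coalitions are minorities that cannot disconnect the graph.

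The results are information-theoretic, so they do not exclude cryptographic protection against a computationally bounded adversary. They also concern the complete transcript. By martingale convergence, the reconstructions are limits of estimates based on finitely many messages, but we have not proved a rate. Games with active constraints, and a description of all attainable posteriors for vector actions, remain open.

## Appendix A: Proofs of the Lemmas

*Proof of Lemma 3.* Let $\mathcal H_k$ be the $\sigma$-field generated by $Z,M_1,\dots,M_k$. Suppose that the types are independent given $\mathcal H_{k-1}$, and let $j=i_k$. For bounded measurable functions $\phi_i$, we have
$$\mathbb E\Big[\prod_{i\ne j}\phi_i(\theta_i)\Bigm|\mathcal H_{k-1},\theta_j\Big]=\prod_{i\ne j}\mathbb E[\phi_i(\theta_i)\mid\mathcal H_{k-1}].$$
The message $M_k$ is measurable with respect to $\mathcal H_{k-1}$ and $\theta_j$. The tower property therefore gives
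$$\mathbb E\Big[\prod_i\phi_i(\theta_i)\Bigm|\mathcal H_k\Big]=\mathbb E[\phi_j(\theta_j)\mid\mathcal H_k]\prod_{i\ne j}\mathbb E[\phi_i(\theta_i)\mid\mathcal H_{k-1}].$$
Setting all but one of the functions equal to one shows that $\mathcal H_{k-1}$ can be replaced by $\mathcal H_k$ on the right. Thus the types are independent given $\mathcal H_k$. By induction this holds for every $k$, and martingale convergence gives the same factorization conditionally on $(Z,T)$. $\square$

*Proof of Lemma 4.* By Lemma 3, $P_\tau$ is a product measure for almost every $\tau$. In case 1, $x^*$ is a function of $\theta_1$ and also a function of $\theta_2$ under $P_\tau$. It is independent of itself and hence constant.

In case 2, write $x_l^*=\xi_l(\theta_l)$ under $P_\tau$. Fix $j$, and take $i\ne j$ as in the statement. Replace $\theta_j$ by an independent copy $\theta_j'$ from its posterior. Both type profiles have law $P_\tau$, so $F_i$ vanishes a.s. at both resulting action profiles. They share $\theta_i$ and $x^*_{-j}$. Injectivity gives $\xi_j(\theta_j)=\xi_j(\theta'_j)$ a.s., so $x_j^*$ is constant. $\square$

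*Proof of Lemma 8.* Let $V_a$ be the smallest real algebraic set containing $S_a$. Outside a proper algebraic subset $\Sigma_a$, the set $V_a$ is a smooth manifold of dimension $\dim S_a$ [21, Sec. 3.3]. By minimality of $V_a$, the closed set $\Sigma_a$ does not contain $S_a$. Hence $X_a\notin\Sigma_a$ with positive probability. By independence, we can choose $X^0\in S$ with $\Delta(X^0)>0$ and $X_a^0\notin\Sigma_a$ for all $a$.

Let $U_a$ be the tangent space of $V_a$ at $X_a^0$. It has dimension $\dim S_a$, and it lies in $\operatorname{span}S_a$ because $V_a$ does. For this $X^0$, identity (4) is polynomial in each $X_a$. It extends, one variable at a time, to $\prod_aV_a$. Near $X^0$ on this product, $\log\Delta$ is therefore a sum of functions of the individual $X_a$.

For $a\ne b$, take smooth curves $X_a(u)$ in $V_a$ and $X_b(v)$ in $V_b$ through $X_a^0$ and $X_b^0$, with velocities $H$ and $H'$. Keeping the other coordinates fixed, we obtain
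$$0=\frac{\partial^2}{\partial u\,\partial v}\log\Delta\,\Big|_{u=v=0}=-\operatorname{tr}(HRH'R),$$
which is (9). $\square$
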